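# Tapered ReLU networks attain the minimax rates of robust regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Jiao, Lin and Huang bound the excess risk of deep ReLU regression with a Lipschitz loss when the response has a finite $p$-th moment. We replace their network by a *tapered* one: a sum of clipped subnetworks whose amplitudes halve as their depths grow. Empirical risk minimization over this class attains the minimax exponent under general curvature conditions, including no curvature at all, and needs no moments. Without lower curvature, we prove that every standard fully connected architecture is polynomially worse. For the conditional mean under asymmetric noise with $p>1$ moments, tapered networks attain the exact minimax rate. This is polynomially faster than the rate that Fan, Gu and Zhou proved sharp for standard deep Huber regression.

## 1. Setting and previous results

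Let $Z_i=(X_i,Y_i)$, $i\le n$, be i.i.d. with law $P$ and empirical measure $P_n$. The predictor $X\in[0,1]^d$ has law $\nu$, and $\|\cdot\|_r$ is the $L^r(\nu)$ (quasi-)norm. Write $[x]_t=\max\{-t,\min\{x,t\}\}$. Let $\mathcal N(W,D)$ be the fully connected ReLU networks of width $W$ and depth $D$, with unrestricted weights.

The loss $L(a,y)$ is $\lambda$-Lipschitz in $a$ and need not be convex. The target $f^*$ satisfies $|f^*|\le1$ and
$$\mathcal E(f):=\mathbb E\,[L(f(X),Y)-L(f^*(X),Y)]\ge0$$
for every bounded measurable $f$. Any other bound on $f^*$ reduces to this one by rescaling. The excess risk $\mathcal E$ is finite without any moment of $Y$, as observed in [12].

We use three conditions, with a constant $A\ge1$. The last two are required for all $f$ with $|f|\le1$.

- **(A) Approximation.** For some $W_0\ge d$ and every $D\ge1$, some $g\in\mathcal N(W_0,D)$ has $\|g-f^*\|_\infty\le AD^{-2\gamma}$.
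- **(U) Upper curvature.** $\mathcal E(f)\le A\|f-f^*\|_\infty^q$.
- **(C) Lower curvature.** $\|f-f^*\|_r^\kappa\le A\,\mathcal E(f)$.

Here $\gamma>0$, $1\le q\le\kappa$ and $0\le r\le\kappa$. **The value $r=0$ means that (C) is not assumed.**

Condition (A) holds with $\gamma=\beta/d$ for $\beta$-Hölder functions. It also holds for the composition models of [9, 10], with their intrinsic exponent (Section 8). Condition (C) is a self-calibration inequality as in [11].

Condition (U) always holds with $q=1$. Assumption 4 of [1] implies it with $q=2$. It also holds automatically with $q=2$ when $\partial_aL$ is $K$-Lipschitz, as for the Huber, Cauchy and Tukey losses, because
$$\mathcal E(f^*+u)\le\mathcal E(f^*+u)+\mathcal E(f^*-u)\le K\|u\|_2^2 .$$

**The source.** Theorem 4.2 of [1] assumes $\mathbb E|Y|^p<\infty$. For $\alpha$-Hölder targets, $\alpha\le1$, and $\gamma=\alpha/d$, it gives the rates
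$$n^{-(1-1/p)\gamma/(1+\gamma)}\quad(q=1),\qquad n^{-(1-1/p)2\gamma/(2\gamma+1)}\quad(q=2).\tag{1}$$
Its proof bounds $\mathbb Eg^2$ by a multiple of $\mathbb Eg$ for an excess loss $g$ that takes both signs. Section 7 shows that for $p>2$ its conclusion cannot hold uniformly over the model. We do not use that theorem.

**Later work on robust losses.** Networks attain Stone's rate $n^{-2\gamma/(2\gamma+1)}$, up to logarithms, when the risk is quadratic from both sides. This is known for quantile regression [3, 4], without moments in [3], and for Huber regression with symmetric noise [2].

**The conditional mean.** For asymmetric noise with $p\ge2$ conditional moments, Fan, Gu and Zhou [2] obtain the squared error
$$n^{-2\gamma c_p/(2\gamma+c_p)},\qquad c_p=1-\frac1{2p-1},\tag{2}$$
up to logarithms. They prove that (2) is sharp for Huber regression over standard networks. Ding, Li and Xue [3] extend the analysis to infinite variance.

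Other procedures can be optimal under finite variance. These include tournaments [7] and the estimator of Li and Neykov [6], which treats star-shaped classes and needs the design norm up to equivalence.

**Logarithms.** Nagler [5] removed all logarithms for ReLU least squares over Hölder balls with Gaussian noise. The network bounds I know for composition models, or for robust losses, contain logarithms.

## 2. Results

Put $t_j=3\cdot2^{-j}$. The **tapered class** is
$$\mathcal T(W;D_1,\dots,D_J)=\Big\{\Big[\sum_{j=1}^J[g_j]_{t_j}\Big]_1:\ g_j\in\mathcal N(W,D_j)\Big\}.$$
Clipping costs one ReLU layer. So for $W\ge2$, each member is one ReLU network of width at most $W+d+2$ and depth $1+\sum_j(D_j+1)$.

"Minimizer" and "ERM" (empirical risk minimizer) mean any measurable minimizer up to an error $1/n$. Constants in $\lesssim$ depend only on the fixed parameters in the assumptions, and not on $n$ or otherwise on $P$.

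The first theorem directly replaces Theorem 4.2 of [1]. It keeps the arbitrary modulus of continuity and the polynomial dependence on $d$.

**Theorem 1.** Let $\nu$ be absolutely continuous and let (U) hold. Let $f^*$ be continuous, with modulus bounded by a positive nondecreasing function $\omega$. Put $e_m=18\sqrt d\,\omega(m^{-2/d})$. For every integer $M\ge1$ there is a tapered class, depending only on $(d,\omega,M)$, with $W=40d$ and $D_j\le26M$, whose ERM satisfies
$$\mathbb E\,\mathcal E(\hat f)\le \frac{C\lambda d^{3/2}}{\sqrt n}\Big(1+\sum_{m<M}e_m\Big)+A(2e_M)^q+\frac1n .$$
The constant $C$ is universal. For $q=1$ one may replace $A$ by $\lambda$.

For $\omega(u)=u^\alpha$, $\alpha\le1$ and $d\ge3$, the choice $M=\lceil(n/d^3)^{1/2}\rceil$ gives the bound $C\lambda\sqrt d\,n^{-\alpha/d}+1/n$.

For the general result, define
$$s=2-\frac1\gamma,\qquad
\theta=\begin{cases}\dfrac1{2-s/q},&s\le0,\\[2mm] \dfrac1{2-\min(s,r)/\kappa},&s\ge0.\end{cases}$$
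Call the parameters *log-free* in these four cases:

1. $s<0$;
2. $0<s<r$;
3. $s=0<r$ and $q=\kappa$;
4. $s>r=0$.

Put $\rho_n=n^{-\theta}$ in these cases, and $\rho_n=(n/\log^3n)^{-\theta}$ otherwise.

**Theorem 2 (Lipschitz losses).** Assume (A), (U) and (C), with $\nu$ arbitrary and $n\ge2$.

(a) The ERM over an explicit tapered class satisfies $\mathbb E\,\mathcal E(\hat f)\lesssim\rho_n$.

(b) One estimator, depending only on the data and $L$, attains $n^{-\theta}$ in all of cases 1–3. It attains $n^{-\theta}$ up to logarithms in every other case.

**Theorem 3 (conditional mean).** Let $Y=f_0(X)+\eta$, where $|f_0|\le1$ and $f_0$ satisfies (A). Assume
$$\mathbb E[\eta\mid X]=0,\qquad \mathbb E[(2+|\eta|)^p\mid X]\le v$$
for some $p>1$. Put
$$\bar p=\min(p,2),\qquad \epsilon_n=n^{-\gamma/(1+\gamma\bar p/(\bar p-1))}.$$
Then $\mathbb E\|\hat f-f_0\|_2^2\lesssim\epsilon_n^2$ for each of the following estimators over a tapered class:

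(a) the Huber ERM, if $\gamma<\max(1,p-1)$;

(b) the min–max Huber estimator (8), for every $\gamma>0$.

**Theorem 4 (lower bounds).** Let the target range over the unit $\beta$-Hölder ball, and put $\gamma=\beta/d$. Let $A$ and $v$ be sufficiently large constants.

(a) For the absolute loss, every estimator has worst-case expected excess risk $\gtrsim n^{-\theta}$ under (U) and (C). For the Huber, Cauchy and Tukey losses, the worst case is $\gtrsim n^{-2\gamma/(2\gamma+1)}$.

(b) In the model of Theorem 3, every estimator has worst-case mean squared error $\gtrsim\epsilon_n^2$.

(c) Let $r=0$ and $n\ge144$. Take the absolute loss with any $q$, or a fixed Huber loss with $q=2$. For every $W$ and $D$, every ERM over $\{[g]_1:g\in\mathcal N(W,D)\}$ has worst-case expected excess risk $\gtrsim n^{-q\gamma/(2q\gamma+1)}$. The constant does not depend on $W$ or $D$.

### What is new

**Stone's rate without lower curvature.** Take the Huber, Cauchy or Tukey loss and $\gamma<1/2$, which for Hölder targets means $d>2\beta$. Then the excess risk is $O(n^{-2\gamma/(2\gamma+1)})$, assuming nothing about $P$ beyond the boundedness and smoothness of $f^*$. This rate is minimax. Standard Huber networks cannot beat $n^{-2\gamma/(4\gamma+1)}$ in this model.

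**The minimax exponent for all $(\gamma,q,\kappa,r)$.** For example, consider quantile regression with conditional density on $[-1,1]$ between $b(X)$ and a constant, where $\mathbb E\,b(X)^{-a}<\infty$ for some $a>0$. Then $q=2$, and Hölder's inequality gives (C) with $\kappa=2$ and $r=2a/(a+1)$. So Stone's rate holds as soon as $a>2\gamma-1$.

**The barrier (2) is removed.** Finite variance already gives $n^{-2\gamma/(2\gamma+1)}$. For $p=2$ and $\gamma=1/2$, the rate of the Huber ERM improves from $n^{-2/5}$ to $n^{-1/2}$. The design is unknown, and infinite variance is also handled optimally.

**No logarithms.** Theorem 3, and Theorem 2 with $q=\kappa=r=2$, contain no logarithms for any $\gamma$. This includes composition models.

Theorem 2 beats the first rate in (1) polynomially for all $d$ and $p<\infty$. It beats the second for all $d\ge2$. The endpoint exponent $\min(\gamma,1/2)$, for $q=1$ and $r=0$, is classical for ERM over a Hölder ball itself, by Dudley's chaining.

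The results are statistical and do not address optimization. A logarithmic gap remains outside cases 1–4. The tuning in Theorem 3 uses the model parameters.

**Sources of ideas.** Gaillard and Gerchinovitz [19] built chaining into a predictor, and Wang and Lai [20] use sums of networks of decreasing amplitude numerically. Kuchibhotla and Patra [8] use sup-norm chaining against heavy tails. The min–max truncation is due to Audibert and Catoni [18]. The hold-out step is standard [21].

## 3. Tools

We use four published results. Suprema below are measurable because networks depend continuously on their parameters.

**(T1) Dimension** [15, 16]. For $W\ge d$, the pseudo-dimension of $\mathcal N(W,D)$ is at most $CW^3D^2$. This is the "parameters times units" bound of [15]. Clipping does not increase pseudo-dimension. A class with values in $[-t,t]$ and pseudo-dimension at most $V$, where $V\ge1$, has $L^2(Q)$ covering number at most $(C/\delta)^{2V}$ at radius $\delta t$. This holds for all $Q$ and $\delta\le1$.

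**(T2) Maximal inequality.** Let $\mathcal H$ have a bounded envelope $F$, and let $\sup_hPh^2\le\varsigma^2$. Suppose its $L^2(Q)$ covering number at radius $\delta\|F\|_{L^2(Q)}$ is at most $(B/\delta)^V$ for all finitely supported $Q$ and $\delta\le1$, where $B\ge e$ and $V\ge1$. Put $H=V\log(B\max\{1,\|F\|_{L^2(P)}/\varsigma\})$. Then
$$\Big(\mathbb E\sup_{h\in\mathcal H}|(P_n-P)h|^4\Big)^{1/4}\le C\Big(\varsigma\sqrt{H/n}+(\sup F)H/n\Big).$$
The first-moment version is [17, Corollary 5.1]. Integrating Talagrand's inequality [21, Chapter 5] gives the fourth moment, at an additional cost $C(\varsigma/\sqrt n+\sup F/n)$.

**(T3) Continuous functions** [14, Theorem 2.1]. Let $f$ be continuous on $[0,1]^d$ with modulus at most $\omega$. Some $\phi\in\mathcal N(\max(7d,20),12m+14)$ has $|\phi-f|\le18\sqrt d\,\omega(m^{-2/d})$ outside a set of arbitrarily small Lebesgue measure.

**(T4) Smooth functions** [13, Theorems 1 and 2]. If $f$ is $\beta$-Hölder on $[0,1]^d$, its uniform distance from $\mathcal N(25d+31,D)$ is at most $C(\beta,d)\|f\|_{C^\beta}D^{-2\beta/d}$.

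Tapering costs nothing in approximation.

**Lemma 5.** Let $D_1\le\dots\le D_J$ and $\phi_j\in\mathcal N(W_0,D_j)$. Suppose $|f|\le1$ and $|\phi_j-f|\le2^{-j}$ on a set $G$, for all $j$. Then $\mathcal T(2W_0;D_1,\dots,D_J)$ contains a function $f^\circ$ with $|f^\circ-f|\le2^{-J}$ on $G$.

*Proof.* Put $\phi_0=0$ and $g_j=\phi_j-\phi_{j-1}\in\mathcal N(2W_0,D_j)$. On $G$ we have $|g_j|\le t_j$, so the clipped sum equals $[\phi_J]_1$. ∎

Under (A), for $0<\epsilon\le1$, let $\mathcal T_\epsilon$ be the tapered class with
$$W=2W_0,\qquad D_j=\lceil(2^jA)^{1/(2\gamma)}\rceil,\qquad J=\min\{j:t_j\le\epsilon\}.$$
Then $\epsilon/2<t_J\le\epsilon$. By (T1), block $j$ has pseudo-dimension $\lesssim t_j^{-1/\gamma}$. By Lemma 5, $\mathcal T_\epsilon$ contains a function within $\epsilon$ of the target in $L^\infty(\nu)$.

## 4. A deviation inequality for tapered classes

Fix a tapered class $\mathcal T$. Let $V_j\ge1$ bound the pseudo-dimension of block $j$, and put
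$$\bar V_j=\sum_{i\le j}(j-i+1)V_i .$$
For $\mathcal T_\epsilon$ this gives $\bar V_j\lesssim t_j^{-1/\gamma}$.

Fix a measurable $\bar f$ with $|\bar f|\le1$. Let $\ell(a,z)$, for $|a|\le1$ and $z=(x,y)$, satisfy
$$\ell(\bar f(x),z)=0,\qquad|\ell|\le U\le\infty,\qquad|\ell(a,z)-\ell(a',z)|\le\Lambda(z)|a-a'|.$$
Assume $0<\Lambda\le\tau$ and $\mathbb E[\Lambda^2\mid X]\le\sigma^2$. Write $\ell_f(z)=\ell(f(x),z)$.

**Proposition 6.** The following hold with universal constants.

(i) $\mathbb E\sup_{f\in\mathcal T}|(P_n-P)\ell_f|\le C\tau\sum_jt_j\sqrt{V_j/n}$.

(ii) Suppose $\mathsf d:\mathcal T\to[0,\infty)$, $\rho>0$ and $w_j\in(0,1]$ satisfy $w_J=1$ and
$$\nu(|f-\bar f|>t_j)\le w_j\max\{1,\mathsf d(f)/\rho\}\qquad(f\in\mathcal T,\ j\le J).\tag{3}$$
Put $b_j=\max\{1,t_j\tau/U\}$, $H_j=\bar V_j\log(eb_j/w_j)$ and
$$\Theta=\sum_{j=1}^J\Big(\sigma t_j\sqrt{\frac{w_jH_j}n}+\min(t_j\tau,U)\frac{H_j}n\Big).$$
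Then the variable $\zeta=\sup_{f\in\mathcal T}\big(|(P_n-P)\ell_f|-\tfrac12\mathsf d(f)\big)_+$ satisfies $\mathbb E\zeta\le C(\Theta+\Theta^4/\rho^3)$.

*Proof.* **Step 1: a localized chain.** Fix a representation of $f$. Let $f^{(j)}=[\sum_{i\le j}[g_i]_{t_i}]_1$, with $f^{(0)}=0$. Then $|f-f^{(j)}|\le t_j$ and $|f^{(j)}-f^{(j-1)}|\le t_j$. Shrink these partial sums towards $\bar f$:
$$a_j=f^{(j)}-[f^{(j)}-\bar f]_{2t_j}\quad(0\le j<J),\qquad a_J=f .$$
Each $a_j(x)$ lies in $[-1,1]$ and is a 1-Lipschitz function of $f^{(j)}(x)$. Also $a_0=\bar f$, and
$$|a_j-a_{j-1}|\le2t_j+t_j+2t_{j-1}=7t_j.$$
Thus $\ell_f=\sum_jh_j$, where $h_j=\ell_{a_j}-\ell_{a_{j-1}}$ has envelope $F_j=7\min(t_j\Lambda,U)$. Note that $F_j\ge7t_j\Lambda/b_j$.

Suppose $j<J$ and $|f(x)-\bar f(x)|\le t_j$. At this $x$ we have $|f^{(j)}-\bar f|\le2t_j$ and $|f^{(j-1)}-\bar f|\le2t_{j-1}$. So $a_j(x)=a_{j-1}(x)=\bar f(x)$, and $h_j$ vanishes there. By (3), and by $w_J=1$ for the last link,
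$$\mathsf d(f)\le2^k\rho\quad\Longrightarrow\quad Ph_j^2\le49\,t_j^2\sigma^2\,2^kw_j\qquad(k\ge0,\ j\le J).\tag{4}$$

**Step 2: entropy of one link.** Given a finitely supported $Q$, let $Q'$ be the $X$-marginal of $\Lambda^2Q/Q\Lambda^2$. For each $i\le j$, cover the clipped block $i$ in $L^2(Q')$ at radius
$$\delta\,4^{i-j}t_i/b_j=\delta\,2^{i-j}t_j/b_j.$$
These radii sum to at most $2\delta t_j/b_j$. The product cover therefore approximates both $f^{(j)}$ and $f^{(j-1)}$ to that accuracy. Hence it approximates $h_j$ in $L^2(Q)$ within
$$4\delta t_j\|\Lambda\|_{L^2(Q)}/b_j\le\delta\|F_j\|_{L^2(Q)}.$$
By (T1), the logarithm of its size is at most
$$\sum_{i\le j}2V_i\log(C4^{j-i}b_j/\delta)\le2\bar V_j\log(C'b_j/\delta).$$
The same bound holds for subclasses, after changing $C'$.

**Step 3: part (i).** Take $\Lambda\equiv\tau$ and $U=\infty$. Then (T2) bounds $\mathbb E\sup|(P_n-P)h_j|$ by $Ct_j\tau(\sqrt{\bar V_j/n}+\bar V_j/n)$. The trivial bound $14t_j\tau$ lets us drop the second term. Finally,
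$$\sum_jt_j\sqrt{\bar V_j}\le\sum_i\sqrt{V_i}\sum_{j\ge i}t_j\sqrt{j-i+1}\le C\sum_it_i\sqrt{V_i}.$$

**Step 4: part (ii).** Let $G_k$ be the supremum of $|(P_n-P)\ell_f|$ over $\{\mathsf d(f)\le2^k\rho\}$, with $G_k=0$ if this set is empty. Apply (T2) to each link, using (4) and $\|F_j\|_{L^2(P)}\le7t_j\sigma$. Minkowski's inequality gives $(\mathbb EG_k^4)^{1/4}\le C2^{k/2}\Theta$.

Splitting $\mathcal T$ according to the size of $\mathsf d(f)$ gives
$$\zeta\le G_0+\sum_{k\ge1}(G_k-2^{k-2}\rho)_+ .$$
Since $(x-a)_+\le x^4/a^3$ for $x\ge0$ and $a>0$, the $k$-th summand has mean at most $C2^{-k}\Theta^4/\rho^3$. Summing over $k$ proves (ii). ∎

## 5. Proofs of Theorems 1 and 2

In this section $\bar f=f^*$ and $\ell(a,z)=L(a,y)-L(f^*(x),y)$. We take $\Lambda=\sigma=\tau=\lambda$ and $U=\infty$. Then $P\ell_f=\mathcal E(f)$.

### Proof of Theorem 1

If $e_M>1/2$, take $J=0$. Then $\hat f=0$, and (U) gives the claim.

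Otherwise let $J$ be the largest integer with $2^{-J}\ge e_M$. For $j\le J$ put
$$m_j=\min\{m:e_m\le2^{-j}\}=1+\#\{m<M:e_m>2^{-j}\}.$$
Take $W=40d$ and $D_j=26m_j$.

By (T3) and Lemma 5, the class contains an $f^\circ$ within $2^{-J}<2e_M$ of $f^*$ outside a set $\Omega$ of arbitrarily small $\nu$-measure. Replacing $f^\circ$ by $f^*$ on $\Omega$ changes its excess risk by at most $2\lambda\nu(\Omega)$. So (U) gives $\inf_{\mathcal T}\mathcal E\le A(2e_M)^q$.

By (T1), $\sqrt{V_j}\le Cd^{3/2}m_j$. Moreover,
$$\sum_j2^{-j}m_j\le1+\sum_{m<M}\ \sum_{j:\,2^{-j}<e_m}2^{-j}\le1+2\sum_{m<M}e_m .$$
Now combine Proposition 6(i) with
$$\mathcal E(\hat f)\le\inf_{\mathcal T}\mathcal E+2\sup_{\mathcal T}|(P_n-P)\ell_f|+1/n.\qquad∎$$

### Proof of Theorem 2(a)

Since $\mathcal E\le2\lambda$ on every tapered class, we may assume that $n$ is large. Then $\rho:=\rho_n$ lies in $[1/n,1]$. Use $\mathcal T_\epsilon$ with $\epsilon=\rho^{1/q}$, and set
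$$t_*=\rho^{1/\kappa},\qquad w_j=\min\{1,(t_*/t_j)^r\}.$$
Since $t_J\le\epsilon\le t_*$, we have $w_J=1$.

If $r>0$, Markov's inequality and (C) give
$$\nu(|f-f^*|>t_j)\le(A\mathcal E(f)/t_j^\kappa)^{r/\kappa}.$$
As $r\le\kappa$, condition (3) holds with $\mathsf d=\mathcal E$ and with $\rho/A$ in place of $\rho$. If $r=0$, it holds trivially.

Put $x_j=t_j\sqrt{w_jH_j/n}$, so that $x_j\lesssim\big(t_j^sw_j\log(e/w_j)/n\big)^{1/2}$. We claim that
$$\sum_jx_j\lesssim\rho.\tag{5}$$

*Case 1.* Use $w\log(e/w)\le1$. The resulting geometric sum is dominated by $j=J$, so it is $\lesssim\rho^{s/(2q)}n^{-1/2}=\rho$.

*Cases 2 and 3.* With $y_j=t_j/t_*$,
$$x_j^2\lesssim\frac{t_*^s}n\,y_j^s\min(1,y_j^{-r})\log\big(e\max(1,y_j^r)\big).$$
In case 2 these bounds decay geometrically on both sides of $y_j=1$. In case 3 they decay for $y_j>1$, and every $y_j$ exceeds $1/2$. So the sum is $\lesssim\rho^{s/(2\kappa)}n^{-1/2}=\rho$.

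*Case 4.* Here $w_j=1$ and $s>0$, so the sum is $\lesssim n^{-1/2}=\rho$.

*All other cases.* Here $s\ge0$ and $t_j^sw_j\lesssim t_*^{\min(s,r)}$. Both $J$ and $\log(e/w_j)$ are $O(\log n)$. So the sum is $\lesssim\rho^{\min(s,r)/(2\kappa)}(\log^3n/n)^{1/2}=\rho$.

This proves (5).

Next, $r\le\kappa$ and $\rho/2\le t_j\le3/2$ imply $t_jw_j\ge\min(t_j,\rho t_j^{1-\kappa})\gtrsim\rho$. Hence
$$\sum_j\frac{t_jH_j}n=\sum_j\frac{x_j^2}{t_jw_j}\lesssim\rho .$$
So $\Theta\lesssim\rho$, and Proposition 6(ii) gives $\mathbb E\zeta\lesssim\rho$.

For every $f\in\mathcal T_\epsilon$,
$$\tfrac12\mathcal E(\hat f)-\zeta\le P_n\ell_{\hat f}\le P_n\ell_f+\tfrac1n\le\tfrac32\mathcal E(f)+\zeta+\tfrac1n .$$
Therefore
$$\mathbb E\,\mathcal E(\hat f)\le3\inf_{\mathcal T_\epsilon}\mathcal E+C\rho.\tag{6}$$
By (A) and (U), the infimum is at most $A\epsilon^q=A\rho$. ∎

### Proof of Theorem 2(b)

Consider all tapered classes with $J\le\log_2(6n)$ in which $W$ and the $D_j$ are powers of two not exceeding $n^2$. There are $\exp(O(\log^2n))$ of them. Compute the ERM of each on half of the sample. Select the candidate with the least empirical risk on the other half.

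In part (a), $\theta\le2q\gamma$, so $D_J\lesssim\epsilon^{-1/(2\gamma)}\le n$. Rounding $W$ and the $D_j$ up to powers of two changes only constants. Hence, for large $n$, one candidate has expected excess risk $\lesssim\rho_n$.

Put $\mu=\min(r,2)/\kappa\le1$. Condition (C) and $|f-f^*|\le2$ give $P\ell_f^2\lesssim\mathcal E(f)^\mu$. Condition on the first half, and apply Bernstein's inequality and a union bound. With probability at least $1-1/n$, every candidate satisfies on the second half
$$|(P_n-P)\ell_f|\le C\sqrt{\frac{\mathcal E(f)^\mu\log^2n}n}+C\frac{\log^2n}n\le\frac{\mathcal E(f)}2+C'\Big(\frac{\log^2n}n\Big)^{1/(2-\mu)}.$$
As in (6), the selected candidate has expected excess risk $\lesssim\rho_n+(\log^2n/n)^{1/(2-\mu)}$. Since $s<2$, we have $1/(2-\mu)\ge\theta$, with strict inequality in cases 1–3. ∎

## 6. Proof of Theorem 3

In part (b), replace $p$ by $\bar p$; the moment assumption remains true. Put $\epsilon=\epsilon_n$ and
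$$\tau=(8v/\epsilon)^{1/(p-1)},\qquad\psi_\tau(x)=\tfrac12x^2-\tfrac12(|x|-\tau)_+^2 .\tag{7}$$
In (a), $\hat f$ minimizes $P_n\psi_\tau(Y-f(X))$ over $\mathcal T_\epsilon$, and we set $U=\infty$. In (b), we set $U=\tau\epsilon$, and $\hat f$ minimizes over $\mathcal T_\epsilon$ the criterion
$$\sup_{g\in\mathcal T_\epsilon}P_n\big[\psi_\tau(Y-f(X))-\psi_\tau(Y-g(X))\big]_U .\tag{8}$$

Choose $\bar f\in\mathcal T_\epsilon$ with $\|\bar f-f_0\|_\infty\le\epsilon$. Define
$$\ell(a,z)=[\psi_\tau(y-a)-\psi_\tau(y-\bar f(x))]_U,\qquad\Xi=2+|\eta|,\qquad u=f-\bar f.$$
For $|a|\le1$ we have $|Y-a|\le\Xi$. So Proposition 6 applies with $\Lambda=\min(\Xi,\tau)$ and $\sigma^2=v\tau^{2-\bar p}$.

**The mean.** The difference of the losses $\frac12x^2$ at $f$ and $\bar f$ is linear in $Y$. Its mean is
$$\tfrac12\|f-f_0\|_2^2-\tfrac12\|\bar f-f_0\|_2^2\ge\tfrac12\|u\|_2^2-\epsilon\|u\|_2.$$
Passing to $\psi_\tau$ changes this mean by at most
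$$\mathbb E[(\Xi-\tau)_+|u|]\le v\tau^{1-p}\|u\|_1\le\tfrac18\epsilon\|u\|_2.$$
In (b), where $p\le2$, clipping at $U$ changes it by at most a further
$$U^{1-p}\,\mathbb E(\Xi|u|)^p\le\tfrac18\epsilon^{2-p}\|u\|_p^p\le\tfrac18(\epsilon^2+\|u\|_2^2).$$
Since $\frac98\epsilon\|u\|_2\le\frac18\|u\|_2^2+\frac{81}{32}\epsilon^2$, in both cases
$$P\ell_f\ge\tfrac14\|u\|_2^2-3\epsilon^2 .\tag{9}$$

**The deviation.** Take $\mathsf d(f)=\frac14\|u\|_2^2$, $\rho=\epsilon^2/4$ and $w_j=\min(1,\epsilon^2/t_j^2)$. Then $w_J=1$, and (3) follows from Markov's inequality.

We have $b_j\le2^{J-j}$ and $1/w_j\le4^{J-j}$, so $H_j\lesssim t_j^{-1/\gamma}(1+J-j)$. Write $p'=\bar p/(\bar p-1)$, so that $\epsilon^{-1/\gamma}/n=\epsilon^{p'}$. Summing over $j$,
$$\sum_j\sqrt{H_j/n}\lesssim\epsilon^{p'/2},\qquad\sum_jt_j^aH_j/n\lesssim\epsilon^{a+p'}\quad(0\le a<1/\gamma).$$

Since $t_j\sqrt{w_j}\le\epsilon$ and $\sigma^2\epsilon^{p'}\asymp\epsilon^2$, the first part of $\Theta$ is $\lesssim\epsilon^2$. For the second part:

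- In (a), take $a=\min\{1,1/(p-1)\}$, which is less than $1/\gamma$ by hypothesis. Since $t_j\lesssim t_j^a$, the second part is $\lesssim\tau\epsilon^{a+p'}\asymp\epsilon^2$.
- In (b), take $a=0$. The second part is $\lesssim U\epsilon^{p'}\asymp\epsilon^2$.

Thus $\mathbb E\zeta\lesssim\epsilon^2$. By (9),
$$P_n\ell_f\ge\tfrac18\|f-\bar f\|_2^2-3\epsilon^2-\zeta\qquad\text{for all }f\in\mathcal T_\epsilon.\tag{10}$$

**Conclusion.** In (a), $P_n\ell_{\hat f}\le1/n$. In (b), the expression inside the supremum in (8) is antisymmetric in $(f,g)$. Comparing $\hat f$ with $\bar f$ and using (10) gives
$$P_n\ell_{\hat f}\le\sup_g(-P_n\ell_g)+1/n\le3\epsilon^2+\zeta+1/n.$$
In either case, (10) yields $\|\hat f-\bar f\|_2^2\le48\epsilon^2+16\zeta+8/n$. Take expectations, and use $1/n\le\epsilon^2$ and $\|\bar f-f_0\|_2\le\epsilon$. ∎

## 7. Proof of Theorem 4

### A family of response laws

Fix $k\ge1$, $t\in[0,\frac12]$ and $\xi\in(0,1]$. Define a symmetric measure $\mu$ and a number $b$ as follows.

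- If $k>1$, let $\mu$ have density $c_k\xi\,\big||y|-t\big|^{k-2}$ on $[-2,2]$, and put $b=\mu([0,t])$.
- If $k=1$, let $\mu=c_1\xi(\delta_t+\delta_{-t})$. Put $b=c_1\xi/2$ for $t>0$, and $b=0$ for $t=0$.

Choose $c_k>0$ so that the total mass $|\mu|$ is at most $\xi/4$ for all $t$. Set
$$Q_\pm=\mu+\Big(\frac{1-|\mu|}2\pm b\Big)\delta_3+\Big(\frac{1-|\mu|}2\mp b\Big)\delta_{-3}.$$
Then $Q_\pm$ has median $\pm t$. Let $\Delta_\pm(a)$ be its excess absolute risk at $a$. We claim that
$$\Delta_\pm(a)\asymp\xi|a\mp t|^k\quad(|a|\le1),\qquad\mathrm{KL}(Q_+,Q_-)\lesssim\xi^2t^{2k-2}\quad(t>0),\tag{11}$$
with constants depending only on $k$.

Let $F$ be the distribution function of $Q_+$, so that $\Delta_+(a)=2\int_t^a(F(y)-\frac12)\,dy$. For $k=1$, $|F-\frac12|\asymp\xi$ on $[-1,1]$.

For $k>1$, $|F(y)-\frac12|$ is the $\mu$-mass between $y$ and $t$. Put $h=|y-t|$ and measure mass in units of $c_k\xi/(k-1)$. If $y\ge0$, the mass is $h^{k-1}$. If $y<0$, it is at most $3h^{k-1}$ and at least $\max(t,h-2t)^{k-1}\ge(h/3)^{k-1}$. Integration and symmetry give the first claim.

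The atoms at $\pm3$ have mass at least $1/4$. So $\mathrm{KL}\le\chi^2\le32b^2$, which gives the second claim.

### The hypercube

Fix a smooth $\varphi$ with values in $[0,1]$, supported in $(0,1)^d$ and equal to $1$ on $[\frac14,\frac34]^d$. Let $K=m^d$ and $t=c_0K^{-\gamma}$. For signs $\pi=(\pi_i)$ put
$$f_\pi(x)=t\sum_{i\in\{0,\dots,m-1\}^d}\pi_i\varphi(mx-i).$$
For small $c_0=c_0(\beta,d)\le1/2$, every $f_\pi$ lies in the unit Hölder ball. It equals $\pi_it$ on the central subcube $B_i$ of cell $i$.

Let $\nu$ put mass $\nu_i$ uniformly on $B_i$, and let the law of $Y$ on $B_i$ depend only on $\pi_i$. Let $\Delta_{i,\pm}$ be the corresponding conditional excess risks. Assouad's argument, which averages over $\pi$ and pairs vectors differing in one sign, gives
$$\max_\pi\mathbb E_\pi\mathcal E(\hat f)\ge\tfrac12\sum_i\nu_i(1-\mathrm{TV}_i)\inf_a\{\Delta_{i,+}(a)+\Delta_{i,-}(a)\}.\tag{12}$$
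Here $\mathrm{TV}_i$ bounds the total variation distance between sample laws differing only in $\pi_i$. In every example below, the conditional risks increase away from their minimizers, so the infimum may be restricted to $|a|\le1$.

### Part (a)

Use $Q_{\pi_i}$ on $B_i$. By (11) and Pinsker's inequality, $\mathrm{TV}_i\le1/2$ whenever $n\nu_i\xi^2t^{2k-2}\le c$, for a small constant $c$.

*The range $s\le r$.* Take $k=q$ if $s\le0$, and $k=\kappa$ otherwise. Take $\xi=1$ and $\nu_i=1/K$. Then $\mathcal E(f)\asymp\|f-f^*\|_k^k$. This implies (U) and (C), because $q\le k\le\kappa$, $r\le\kappa$ and $|f-f^*|\le2$.

Choose the least $m$ with $nt^{2k-2}/K\le c$. Then (12) is
$$\gtrsim t^k\asymp n^{-k\gamma/(1+(2k-2)\gamma)}=n^{-1/(2-s/k)}=n^{-\theta}.$$

*The range $s>r>0$.* Take $m=2$ and $k=\kappa$. Give one subcube $B$ mass $w$ and parameter $\xi=w^{\kappa/r-1}$. Give a second subcube $B'$ the remaining mass and parameter $1$. Condition (U) follows from (11). For $u=f-f^*$, Hölder's inequality gives
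$$\|u\|_r^\kappa\lesssim w^{\kappa/r-1}\int_B|u|^\kappa d\nu+\int_{B'}|u|^\kappa d\nu\asymp\mathcal E(f),$$
which is (C). Choose $w$ so that $nw\xi^2=c$. The term of (12) for $B$ is $\gtrsim w\xi\asymp n^{-1/(2-r/\kappa)}$.

*The range $s>r=0$.* Let $X$ be uniform. Let $Y\sim Q_\pm$ be independent of $X$, with $k=q$, $t=1/2$ and $\xi=\sqrt{c/n}$. The two-point version of (12) gives the bound $n^{-1/2}$.

*Huber, Cauchy and Tukey losses.* Write $L(a,y)=\psi(a-y)$. Use standard normal noise, with density $\phi$. The conditional risk at displacement $u\ge0$ has derivative
$$2e^{-u^2/2}\int_0^\infty\psi'(x)\phi(x)\sinh(xu)\,dx.$$
This is nonnegative, and it is $\gtrsim u$ for $u\le2$. So $f^*=f_\pi$ and $\Delta_\pm(a)\gtrsim(a\mp t)^2$ on $[-1,1]$. The divergence between the two response laws is $2t^2$. With $\nu_i=1/K$ and the least $m$ such that $nt^2/K\le c$, (12) gives $t^2\asymp n^{-2\gamma/(2\gamma+1)}$.

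**Remark on [1].** The two-point example with $q=2$ has independent noise, $|Y|\le3$ and constant $f^*$. It satisfies all assumptions of Theorem 4.2 of [1]. For a fixed architecture, that theorem would give $O(n^{-1+1/p}\log n)$. So for $p>2$ its constant cannot depend on $P$ only through the moment bound, as it does in the proof given there.

### Part (b)

Apply (12) with $\Delta_\pm(a)=(a\mp t)^2$ and $\nu_i=1/K$. For $p\ge2$, use the normal model above.

For $p<2$, on $B_i$ let $Y=\pi_it^{-1/(p-1)}$ with probability $t^{p/(p-1)}$, and let $Y=0$ otherwise. The conditional mean is $\pi_it$ and $\mathbb E[|Y|^p\mid X]=1$. So the moment condition holds with $v=4^p$. Also $\mathrm{TV}_i\le nt^{p/(p-1)}/K$. The least $m$ making this at most $1/2$ gives $t\asymp\epsilon_n$, and (12) is $\gtrsim t^2$.

### Part (c)

Consider first the absolute loss. Let $V$ be the VC dimension of the sets $\{g>0\}$, $g\in\mathcal N(W,D)$, and put $V'=\min(V,n)$. We use two discrete designs.

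*Estimation error.* Let $X$ be uniform on $V'$ shattered points $x_i$. Shifting and rescaling the last layer shows that the clipped class realizes every $\pm1$ pattern on these points.

Let $Y\sim Q_+$ be independent of $X$, with $t=0$, $k=q$ and $\xi=\frac16\sqrt{V'/n}$. Then $f^*=0$ and $\mathcal E(f)\asymp\xi\|f\|_q^q$.

Let $S_i$ be the number of observations equal to $(x_i,3)$ minus the number equal to $(x_i,-3)$. Let $N$ count the responses outside $\{\pm3\}$, so that $\mathbb EN\le n\xi/4$. For $|f|\le1$,
$$\Big|nP_n\ell_f+\sum_iS_if(x_i)\Big|\le N.$$
Comparing $\hat f$ with the pattern of signs of the $S_i$ gives
$$\sum_iS_i\hat f(x_i)\ge\sum_i|S_i|-2N-1.$$

Each $S_i$ is a sum of i.i.d. symmetric $\{0,\pm1\}$ variables. Its variance $a$ lies in $[3n/(4V'),\,n/V']$, and $\mathbb ES_i^4\le a+3a^2\le5a^2$. Hölder's inequality gives $\mathbb E|S_i|\ge\sqrt{a/5}\ge\frac13\sqrt{n/V'}$. For $n\ge144$, Cauchy–Schwarz now yields
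$$\tfrac16\sqrt{nV'}\le\mathbb E\sum_iS_i\hat f(x_i)\le\big(nV'\,\mathbb E\|\hat f\|_2^2\big)^{1/2}.$$
So $\mathbb E\|\hat f\|_1\ge\mathbb E\|\hat f\|_2^2\ge1/36$. By Jensen's inequality, $\mathbb E\,\mathcal E(\hat f)\gtrsim\sqrt{V'/n}$.

*Approximation error.* Take the least $m$ with $K=m^d\ge40V$, and let $X$ be uniform on the $K$ cell centres. By Sauer's lemma, the networks realize at most $(eK/V)^V<e^{K/8}$ sign patterns there. A Hamming ball of radius $K/4$ contains at most $2^Ke^{-K/8}$ patterns. So some $\pi$ differs from every realized pattern in more than $K/4$ places.

Use the laws $Q_{\pi_i}$ with $k=q$ and $\xi=1$. Every clipped network then has $\mathcal E(f)\gtrsim t^q\asymp V^{-q\gamma}$.

Both examples satisfy (U), and
$$\max\{\sqrt{V'/n},\,V^{-q\gamma}\}\ge n^{-q\gamma/(2q\gamma+1)}.$$

For the Huber loss with fixed parameter $\tau$, divide the loss by $\tau$. In the first example, let $Y=0$ with probability $\xi/4$, and otherwise let $Y=\pm(1+\tau)$ with equal probabilities. In the second, let $Y=f_\pi(X)$. The same estimates hold with $q=2$. ∎

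## 8. Compositions and approximate manifolds

**Compositions.** Let $f^*=h_l\circ\dots\circ h_1$, where each $h_i$ maps a cube into a cube. Suppose coordinate $k$ of $h_i$ is a $\beta_{ik}$-Hölder function of $d_{ik}$ of its arguments. Put $\gamma_i=\min_k\beta_{ik}/d_{ik}$ and $\alpha_i=\min_k\min(1,\beta_{ik})$. Then (A) holds with
$$\gamma=\min_i\ \gamma_i\prod_{i'>i}\alpha_{i'}.$$

To prove this, approximate each coordinate by (T4) with depth $D$, clip it to its range, and compose. The resulting network has fixed width and depth $O(D)$. Its uniform errors satisfy $E_0=0$ and
$$E_i\lesssim E_{i-1}^{\alpha_i}+D^{-2\gamma_i}.$$
Hence $E_l\lesssim D^{-2\gamma}$. Rescaling $D$ and enlarging $A$ gives (A). This is the exponent of [9, 10].

**Approximate manifolds.** Let $f^*$ be $\alpha$-Hölder with $\alpha\le1$. Suppose $X$ lies within $\ell_1$-distance $\delta$ of a compact $m$-dimensional $C^1$ submanifold $\mathcal M\subset[0,1]^d$. Under (U) and (C), a tapered ERM satisfies
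$$\mathbb E\,\mathcal E(\hat f)\lesssim\rho_n+\delta^{q\alpha},\qquad\text{with }\gamma=\alpha/m,$$
where the constant also depends on $\mathcal M$. Thus the dimension $O(m\log d)$ in Theorem 4.3 of [1] becomes $m$. For least squares, rates depending on $m$ are known [22, 23].

To prove this, cover $\mathcal M$ by finitely many $\ell_1$-balls $B(c_k,R_k)$. Choose them so that the tangent projection $\Pi_k$ is bi-Lipschitz on $\mathcal M\cap B(c_k,4R_k)$. On that set $f^*=h_k\circ\Pi_k$, and $h_k$ extends to an $\alpha$-Hölder map $\mathbb R^m\to[-1,1]$. We may assume $\delta\le\min_kR_k$, since otherwise the bound is trivial. Put
$$F(x)=\max_k\Big\{h_k(\Pi_kx)-\frac2{R_k}\big(\|x-c_k\|_{\ell_1}-2R_k\big)_+\Big\}.$$

Let $x$ be within $\delta$ of $\mathcal M$. If $\|x-c_k\|_{\ell_1}\le3R_k$, then $h_k(\Pi_kx)=f^*(x)+O(\delta^\alpha)$, and at least one such term has no penalty. All other terms are at most $-1$. So $|F|\le1$ and $|F-f^*|\lesssim\delta^\alpha$ on the support of $\nu$.

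Applying (T4) to each $h_k$ shows that $F$ satisfies (A) with $\gamma=\alpha/m$. Now apply Lemma 5 to $F$, and use (U) in (6). ∎

## References

1. G. Shen, Y. Jiao, Y. Lin, J. Huang. Robust nonparametric regression with deep neural networks. arXiv:2107.10343.
2. J. Fan, Y. Gu, W.-X. Zhou. How do noise tails impact on deep ReLU networks? *Ann. Statist.*, 2024. arXiv:2203.10418.
3. Y. Ding, R. Li, L. Xue. New empirical process tools and their applications to robust deep ReLU networks and phase transitions for nonparametric regression. arXiv:2511.15841.
4. O. H. Madrid Padilla, W. Tansey, Y. Chen. Quantile regression with ReLU networks: estimators and minimax rates. *JMLR*, 2022.
5. T. Nagler. Optimal approximation of smooth functions by ReLU neural networks. arXiv:2610.22693.
6. Y. Li, M. Neykov. Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions. arXiv:2611.17744.
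7. G. Lugosi, S. Mendelson. Risk minimization by median-of-means tournaments. *J. Eur. Math. Soc.*, 2020.
8. A. Kuchibhotla, R. Patra. On least squares estimation under heteroscedastic and heavy-tailed errors. *Ann. Statist.*, 2022.
9. J. Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. *Ann. Statist.*, 2020.
10. M. Kohler, S. Langer. On the rate of convergence of fully connected deep neural network regression estimates. *Ann. Statist.*, 2021.
11. I. Steinwart, A. Christmann. Estimating conditional quantiles with the help of the pinball loss. *Bernoulli*, 2011.
12. G. Chinot, G. Lecué, M. Lerasle. Statistical learning with Lipschitz and convex loss functions. arXiv:1810.01090.
13. J. Siegel. Optimal approximation rates for deep ReLU neural networks on Sobolev and Besov spaces. *JMLR*, 2023.
14. Z. Shen, H. Yang, S. Zhang. Deep network approximation characterized by number of neurons. *Commun. Comput. Phys.*, 2020.
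15. P. Bartlett, N. Harvey, C. Liaw, A. Mehrabian. Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. *JMLR*, 2019.
16. D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory A*, 1995.
17. V. Chernozhukov, D. Chetverikov, K. Kato. Gaussian approximation of suprema of empirical processes. *Ann. Statist.*, 2014.
18. J.-Y. Audibert, O. Catoni. Robust linear least squares regression. *Ann. Statist.*, 2011.
19. P. Gaillard, S. Gerchinovitz. A chaining algorithm for online nonparametric regression. *COLT*, 2015.
20. Y. Wang, C.-Y. Lai. Multi-stage neural networks: function approximator of machine precision. *J. Comput. Phys.*, 2024.
21. P. Massart. *Concentration Inequalities and Model Selection.* Springer, 2007.
22. Y. Jiao, G. Shen, Y. Lin, J. Huang. Deep nonparametric regression on approximate manifolds. *Ann. Statist.*, 2023.
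23. M. Kohler, V. Molinero Römer, A. Krzyżak. Learning of deep neural network regression estimates using gradient descent with pruning. arXiv:2608.25743.
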